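\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{fact}[lem]{Fact}
\newtheorem{question}[lem]{Question}
\newtheorem{disc}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cata}{\mathcal{A}}
\newcommand{\catc}{\mathcal{C}}
\newcommand{\catf}{\mathcal{F}}
\newcommand{\catg}{\mathcal{G}}
\newcommand{\catn}{\mathcal{N}}
\newcommand{\catp}{\mathcal{P}}
\newcommand{\catw}{\mathcal{W}}
\newcommand{\catx}{\mathcal{X}}
\newcommand{\gx}{\catg(\catx)}
\newcommand{\nx}{\catn(\catx)}
\newcommand{\xo}{\catx^{\circ}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
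\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Exactness and Decomposition of Gorenstein Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gorenstein category $\gx$ of a subcategory $\catx$ of an abelian category without assuming that $\catx$ is self-orthogonal. If $\catx$ is closed under extensions, then so is $\gx$, and closure under kernels of epimorphisms or cokernels of monomorphisms is inherited too. If $\catx$ is also closed under summands, and covers or envelopes exist, then every object of $\gx$ is the direct sum of an object of $\catx$ and an object resolved by the rigid core of $\catx$. For instance, over a connected commutative noetherian ring, the construction applied to the flat modules can produce a non-flat module only when the ring is complete local. This answers the remaining questions of Sather-Wagstaff, Sharif, and White on these categories.
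\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative ring and $\catx$ a class of $R$-modules. Abstracting the Gorenstein projective and Gorenstein injective modules of Enochs and Jenda~\cite{EJ95}, Sather-Wagstaff, Sharif, and White~\cite{SSW} define $\gx$ to be the class of cycles of the exact complexes
$$T=\cdots\to T_1\to T_0\to T_{-1}\to\cdots$$
in $\catx$ for which $\Hom_R(X,T)$ and $\Hom_R(T,X)$ are exact whenever $X$ is in $\catx$. They show that $\gx$ is well behaved when $\catx$ is self-orthogonal, meaning that $\ext^{\geq1}_R(X,X')=0$ for all $X,X'$ in $\catx$.

Many natural classes are not self-orthogonal, and \cite[Question~5.8]{SSW} asks what happens then. Is the construction stable under iteration? Is $\gx$ exact, and is it closed under kernels of epimorphisms or cokernels of monomorphisms? Does it grow with $\catx$? What is it for the flat modules $\catf(R)$, for the flat cotorsion modules, and for the totally reflexive modules of finite complexity? Huang~\cite{Huang} proved stability and closure under direct summands for every $\catx$. The flat cotorsion modules, which are self-orthogonal, were treated by Christensen, Estrada, and Thompson~\cite{CET}. Here we answer the other questions.

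For flat modules one might expect to obtain the Gorenstein flat modules. The actual class is much smaller, and it is sensitive to completeness. The next result is Theorem~\ref{flat}.

\begin{intthm}\label{thma}
Let $R$ be a commutative noetherian ring with connected spectrum.
\begin{enumerate}[\quad\rm(a)]
\item If $R$ is not a complete local ring, then $\catg(\catf(R))=\catf(R)$.
\item If $R$ is complete local of positive dimension, then $\catg(\catf(R))$ consists of the modules $F\oplus N$ with $F$ flat and $N$ finitely generated and totally reflexive.
\item If $R$ is artinian, then $\catg(\catf(R))$ is the class of Gorenstein projective modules.
\end{enumerate}
\end{intthm}

This comes from our two main results, which hold in every abelian category. The first removes the orthogonality hypothesis from \cite[Thm.~B]{SSW}; see Theorems~\ref{exact} and~\ref{kernels}. Its own hypothesis cannot be dropped, by Example~\ref{easy}.

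\begin{intthm}\label{thmb}
If $\catx$ is closed under extensions, then $\gx$ is an exact subcategory. If in addition $\catx$ is closed under kernels of epimorphisms, or under cokernels of monomorphisms, then $\gx$ has the same property.
\end{intthm}

The difficulty is that an extension of objects of $\gx$ need not remain exact under $\Hom(X,-)$ or $\Hom(-,X)$, so the Horseshoe Lemma does not apply to it. We show that every extension class is uniquely the sum of a class to which that lemma does apply and a class induced from $\catx$. The tool is a variant of Wakamatsu's Lemma~\cite{Wak} which needs no minimality; see Lemma~\ref{units}.

When minimal approximations exist, the objects decompose along with the extension classes. Write $\xo$ for the objects $A$ such that $\ext^1(X,A)=0=\ext^1(A,X)$ for all $X$ in $\catx$. The following is contained in Theorem~\ref{decomp}.

\begin{intthm}\label{thmc}
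Let $\catx$ be closed under extensions and direct summands, and set $\catw=\catx\cap\xo$. Assume that all objects of $\gx$ have $\catx$-covers, or that all have $\catx$-envelopes. Then $\gx$ consists of the objects $X\oplus N$, where $X$ is in $\catx$ and $N$ is a cycle of an exact complex in $\catw$ whose cycles all lie in $\xo$.
\end{intthm}

In this statement $\ext^1(\catw,\catw)=0$ and $N$ is in $\catg(\catw)$. So everything that $\gx$ adds to $\catx$ already arises from a class with no first self-extensions.

We do not determine which classes of that kind exist. In particular, we prove nothing about the Auslander--Reiten conjecture for commutative Gorenstein rings; see \cite{CGI,OAI} for recent work on that conjecture.

Sections~\ref{sec1} and~\ref{sec2} contain notation and lemmas, and Section~\ref{sec3} recalls the module categories that we use. Theorems~\ref{thmb} and~\ref{thmc} are proved in Section~\ref{sec4}. Section~\ref{sec5} treats flat modules and modules of finite complexity.

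\section{Subcategories and extensions}\label{sec1}

This section fixes our conventions.

\begin{defn}
Throughout, $\cata$ is an abelian category. Subcategories are full, additive, and closed under isomorphisms, and $\catx$ denotes a subcategory of $\cata$. As in~\cite{SSW}, a subcategory is \emph{exact} when it is closed under extensions and direct summands. We set
$$\xo=\{A\in\cata\mid \ext^1(X,A)=0=\ext^1(A,X)\text{ for all }X\in\catx\}.$$
This subcategory is exact. The \emph{core} of $\catx$ is $\catx\cap\xo$.
\end{defn}

\begin{defn}\label{biproper}
Let $e\in\ext^1(C,A)$ be the class of an exact sequence
$$0\to A\xra{\kappa}B\xra{\pi}C\to 0.$$
We write $ef$ for its pullback along $f\colon C'\to C$, and $ge$ for its pushout along $g\colon A\to A'$. These operations are biadditive and associative. One has $ef=0$ if and only if $f$ factors through $\pi$, and $ge=0$ if and only if $g$ factors through $\kappa$.

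Thus the sequence is $\Hom(\catx,-)$-exact if and only if $ef=0$ for every $f$ with source in $\catx$. It is $\Hom(-,\catx)$-exact if and only if $ge=0$ for every $g$ with target in $\catx$. When both conditions hold, we call the sequence and its class \emph{biproper}. Biproper classes form an additive subfunctor of $\ext^1$, of the kind studied in~\cite{AS}.

A class is \emph{induced from $\catx$} if it has the form $bfa$, where $a\colon C\to X''$ and $b\colon X'\to A$ are morphisms, $X'$ and $X''$ are in $\catx$, and $f\in\ext^1(X'',X')$. As $\catx$ is additive, these classes also form an additive subfunctor.
\end{defn}

\begin{defn}\label{defG}
An exact complex in $\catx$ is \emph{totally $\catx$-acyclic} if it is $\Hom(\catx,-)$-exact and $\Hom(-,\catx)$-exact; equivalently, if the short exact sequences into which it breaks up are biproper. The cycles of these complexes form the subcategory $\gx$, which contains $\catx$; see \cite[(4.1),(4.2)]{SSW}.

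Each $M$ in $\gx$ therefore occurs in biproper sequences
\begin{gather}
0\to K\xra{\kappa}T\xra{\pi}M\to 0\label{left}\\
0\to M\xra{\iota}T'\to L\to 0\label{right}
\end{gather}
with $T,T'$ in $\catx$ and $K,L$ in $\gx$. Conversely, suppose that each object $M$ of a class $\catc$ occurs in such biproper sequences with $K,L$ in $\catc$. Splicing then shows that $\catc\subseteq\gx$.
\end{defn}

All of these notions are self-dual. We use the following Horseshoe Lemma.

\begin{fact}[{\cite[(4.4)]{SSW}}]\label{horseshoe}
If $0\to M'\to M\to M''\to0$ is biproper and $M'$ and $M''$ are in $\gx$, then $M$ is in $\gx$.
\end{fact}

\begin{defn}\label{covers}
A morphism $\pi\colon T\to M$ with $T$ in $\catx$ is an \emph{$\catx$-precover} if every morphism from an object of $\catx$ to $M$ factors through it. It is an \emph{$\catx$-cover} if, moreover, each $\alpha\in\End(T)$ with $\pi\alpha=\pi$ is an automorphism. \emph{Envelopes} are defined dually. If $\pi_0\colon T_0\to M$ is a cover and $\pi\colon T\to M$ is a precover, then factoring each through the other gives a decomposition $T\cong T_0\oplus X$ under which $\pi=(\pi_0\ \ 0)$.

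Let $\fa(M)$ be the ideal of $\End(M)$ consisting of the endomorphisms that factor through an object of $\catx$. We call $M$ \emph{reduced} if $1-\gamma$ is an automorphism for every $\gamma\in\fa(M)$.
\end{defn}

\section{Technical lemmas}\label{sec2}

The first lemma is due to Huang~\cite{Huang}. We include a short proof.

\begin{lem}\label{summands}
The subcategory $\gx$ is closed under direct summands.
\end{lem}

\begin{proof}
Let $\catc$ be the class of summands of objects of $\gx$. Suppose that $M\oplus N$ is in $\gx$, and take a biproper sequence
$$0\to K\to T\xra{(\pi_M,\pi_N)}M\oplus N\to0$$
with $T$ in $\catx$ and $K$ in $\gx$. Set $K_M=\Ker(\pi_M)$. The sequence $0\to K\to K_M\to N\to0$ is a pullback of the displayed one, so it is biproper. Hence so is $0\to K\to K_M\oplus M\to N\oplus M\to0$. By Fact~\ref{horseshoe}, the object $K_M$ is in $\catc$.

The sequence $0\to K_M\to T\to M\to0$ is clearly $\Hom(\catx,-)$-exact. Given $g\colon K_M\to X$ with $X$ in $\catx$, extend $g|_K$ to $g_1\colon T\to X$. On $K_M$, the difference $g-g_1$ equals $g_2\pi_N$ for some $g_2\colon N\to X$, so $g_1+g_2\pi_N$ extends $g$. Thus this sequence is biproper. With the dual construction, Definition~\ref{defG} gives $\catc\subseteq\gx$.
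\end{proof}

Everything that follows rests on the next lemma.

\begin{lem}\label{units}
Assume that $\catx$ is closed under extensions. Let $M$ be in $\gx$ and $X$ in $\catx$.
\begin{enumerate}[\quad\rm(a)]
\item For each $e\in\ext^1(M,X)$ there exists $\gamma\in\fa(M)$ with $e\gamma=e$.
\item For each $e\in\ext^1(X,M)$ there exists $\gamma\in\fa(M)$ with $\gamma e=e$.
\end{enumerate}
In particular, every reduced object of $\gx$ is in $\xo$.
\end{lem}

\begin{proof}
By duality it suffices to prove (a). Use the sequence~\eqref{left}, and represent $e\pi$ by
$$0\to X\to E\xra{p}T\to0.$$
Then $E$ is in $\catx$. Since $e\pi\kappa=0$, there is a morphism $\lambda\colon K\to E$ with $p\lambda=\kappa$. Since \eqref{left} is $\Hom(-,E)$-exact, we have $\lambda=\mu\kappa$ for some $\mu\colon T\to E$. Now $(1-p\mu)\kappa=0$, and so $1-p\mu=\sigma\pi$ for some $\sigma\colon M\to T$. Set $\gamma=\pi\sigma$, an element of $\fa(M)$. From $e\pi p=0$ we get
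$$e\gamma\pi=e\pi(1-p\mu)=e\pi.$$
The map $\Hom(T,X)\to\Hom(K,X)$ is surjective, so pullback along $\pi$ is injective on $\ext^1(M,X)$. Therefore $e\gamma=e$.

If $M$ is reduced, then each of the equations $e(1-\gamma)=0$ and $(1-\gamma)e=0$ forces $e=0$.
\end{proof}

Between objects of $\gx$, the two halves of biproperness are equivalent.

\begin{lem}\label{test}
Let $M'$ and $M''$ be in $\gx$. Choose $\iota\colon M'\to T'$ as in~\eqref{right} and $\pi\colon T\to M''$ as in~\eqref{left}. For $e\in\ext^1(M'',M')$, each of the conditions
$$e\pi=0,\qquad \iota e=0,\qquad \iota e\pi=0$$
holds if and only if $e$ is biproper.
\end{lem}

\begin{proof}
As $\pi$ is a precover, $e\pi=0$ holds if and only if $e$ is $\Hom(\catx,-)$-exact. The sequence~\eqref{right} for $M'$ is $\Hom(T,-)$-exact, so pushout along $\iota$ is injective on $\ext^1(T,M')$. Hence $e\pi=0$ is equivalent to $\iota e\pi=0$. Dually, $e$ is $\Hom(-,\catx)$-exact if and only if $\iota e=0$, if and only if $\iota e\pi=0$.
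\end{proof}

The last lemma supplies reduced objects for Theorem~\ref{decomp}.

\begin{lem}\label{reduced}
Let $0\to K\xra{\kappa}T\xra{\pi}M\to0$ be biproper. If $\pi$ is an $\catx$-cover, then $K$ is reduced.
\end{lem}

\begin{proof}
Let $\gamma\in\fa(K)$. Morphisms from $K$ to objects of $\catx$ extend to $T$, so $\gamma=s\kappa$ for some $s\colon T\to K$. As $\pi(1-\kappa s)=\pi$, the morphism $1-\kappa s$ is invertible. Then $1+s(1-\kappa s)^{-1}\kappa$ is an inverse of $1-\gamma$.
\end{proof}

\section{Module categories of interest}\label{sec3}

In this section $R$ is a commutative ring. We follow the notation of \cite[Sec.~3]{SSW}.

\begin{defn}\label{flats}
The subcategories of projective, finitely generated projective, and flat $R$-modules are $\catp(R)$, $\catp^f(R)$, and $\catf(R)$. A module $C$ is \emph{cotorsion} if $\ext^1_R(F,C)=0$ for each flat module $F$.

The subcategory $\catf(R)$ is exact, and every module has a flat cover by~\cite{BEE}. When $R$ is noetherian, a theorem of Enochs \cite[(5.3.28)]{EJ} states that the flat cotorsion modules are the products $\prod_{\p}T_\p$, taken over the prime ideals, in which $T_\p$ is the $\p$-adic completion of a free $R_\p$-module.
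\end{defn}

\begin{defn}\label{totref}
Assume that $R$ is noetherian. The \emph{totally reflexive} modules are the objects of $\catg(R)=\catg(\catp^f(R))$. This is a Frobenius category with projective objects $\catp^f(R)$. Its stable category is therefore triangulated, with suspension the cosyzygy functor $\Omega^{-1}$; see \cite[Ch.~I]{Happel}. We denote stable morphisms by $\sHom_R$. For totally reflexive $M$ and $X$ there are isomorphisms, natural in $M$,
\begin{equation}\label{stable}
\sHom_R(X,M)\cong\ext^1_R(\Omega^{-1}X,M),\qquad \sHom_R(M,X)\cong\ext^1_R(M,\Omega X).
\end{equation}
We call a subcategory of $\catg(R)$ \emph{thick} if it is exact, contains $R$, and is closed under syzygies and cosyzygies.
\end{defn}

The next subcategory goes back to Gerko~\cite{Gerko}.

\begin{defn}
When $R$ is noetherian and local, $\catg'(R)$ consists of the totally reflexive modules of \emph{finite complexity}, that is, those whose Betti numbers are bounded above by a polynomial. Betti numbers are subadditive on extensions, additive on direct sums, and shifted by $\Omega^{\pm1}$. Hence $\catg'(R)$ is thick.
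\end{defn}

\section{The structure of Gorenstein subcategories}\label{sec4}

We begin with the splitting of extension classes announced in the introduction.

\begin{prop}\label{split}
Assume that $\catx$ is closed under extensions. Let $M'$ and $M''$ be in $\gx$, and let $e\in\ext^1(M'',M')$.
\begin{enumerate}[\quad\rm(a)]
\item There are $\gamma'\in\fa(M')$ and $\gamma''\in\fa(M'')$ such that $\gamma'e=e\gamma''$ and $e-\gamma'e$ is biproper.
\item The class $e$ is uniquely the sum of a biproper class and a class induced from $\catx$. Thus, on $\gx$, the functor $\ext^1$ is the direct sum of the two subfunctors of Definition~\ref{biproper}.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\iota$ and $\pi$ be as in Lemma~\ref{test}. Applying Lemma~\ref{units} to $\iota e$ and to $e\pi$, we find $\gamma''\in\fa(M'')$ and $\gamma'\in\fa(M')$ with
$$\iota(e-e\gamma'')=0\qquad\text{and}\qquad(e-\gamma'e)\pi=0.$$
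By Lemma~\ref{test}, the classes $e-e\gamma''$ and $e-\gamma'e$ are biproper. A biproper class is annihilated by $\fa(M')$ on the left and by $\fa(M'')$ on the right. Hence $\gamma'e=\gamma'e\gamma''=e\gamma''$.

(b) The class $\gamma'e=\gamma'e\gamma''$ is induced from $\catx$, which gives existence. For uniqueness, suppose that an induced class $bfa$ is biproper. Lemma~\ref{units}(a) provides $\delta\in\fa(M'')$ with $fa\delta=fa$. Then $bfa=(bfa)\delta=0$.
\end{proof}

The next two results make up Theorem~\ref{thmb}.

\begin{thm}\label{exact}
If $\catx$ is closed under extensions, then $\gx$ is exact.
\end{thm}

\begin{proof}
In view of Lemma~\ref{summands}, only extensions need attention. Let $e$ be the class of an exact sequence $0\to M'\to M\to M''\to0$ with $M'$ and $M''$ in $\gx$. Take $\gamma'$ and $\gamma''$ from Proposition~\ref{split}(a), and factor them as
$$M'\xra{a'}X'\xra{b'}M'\qquad\text{and}\qquad M''\xra{a''}X''\xra{b''}M''$$
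with $X'$ and $X''$ in $\catx$. Set
$$e_0=e-b'a'e=e-eb''a''\qquad\text{and}\qquad f=a'eb''\in\ext^1(X'',X').$$
The class $e_0$ is biproper, so its middle term $M_0$ is in $\gx$ by Fact~\ref{horseshoe}. The middle term $E$ of $f$ is in $\catx$ by hypothesis.

Write the elements of $\ext^1(M''\oplus X'',M'\oplus X')$ as $2\times2$ matrices. Then
\begin{gather*}
\begin{pmatrix}1&-b'\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\a'&1\end{pmatrix}
\begin{pmatrix}e&0\\0&0\end{pmatrix}
=\begin{pmatrix}e_0&0\\a'e&0\end{pmatrix},\\
\begin{pmatrix}e_0&0\\a'e&0\end{pmatrix}
\begin{pmatrix}1&b''\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-a''&1\end{pmatrix}
=\begin{pmatrix}e_0&0\\0&f\end{pmatrix}.
\end{gather*}
The second line uses $e_0b''=0$ and $a'e-fa''=a'e_0=0$, both of which hold because $e_0$ is biproper. Pushouts and pullbacks along automorphisms do not change the middle term of an extension. Therefore
$$M\oplus X'\oplus X''\cong M_0\oplus E.$$
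The right side is in $\gx$, and hence so is $M$, by Lemma~\ref{summands}.
\end{proof}

\begin{thm}\label{kernels}
Assume that $\catx$ is closed under extensions.
\begin{enumerate}[\quad\rm(a)]
\item Closure under kernels of epimorphisms passes from $\catx$ to $\gx$.
\item Closure under cokernels of monomorphisms passes from $\catx$ to $\gx$.
\end{enumerate}
\end{thm}

\begin{proof}
The two statements are dual, and we prove (a). Let $0\to M'\to M\to M''\to0$ be exact with $M$ and $M''$ in $\gx$. Choose a sequence $0\to K''\to T''\to M''\to0$ as in~\eqref{left}. The pullback $P$ of $M\to M''\leftarrow T''$ occurs in exact sequences
$$0\to K''\to P\to M\to0\qquad\text{and}\qquad0\to M'\to P\to T''\to0.$$
By the first sequence and Theorem~\ref{exact}, the object $P$ is in $\gx$. So there is a biproper sequence $0\to K\to T\to P\to0$ with $T$ in $\catx$.

The kernel $X$ of the epimorphism $T\to P\to T''$ is in $\catx$ by hypothesis. We have $K\subseteq X\subseteq T$ and $X/K\cong M'$. The pushout $Y$ of $X\leftarrow K\to T$ occurs in exact sequences
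$$0\to T\to Y\to M'\to0\qquad\text{and}\qquad0\to X\to Y\to P\to0.$$
The first one splits because $K\to T$ extends to $X$. The second one splits because $K\to X$ extends to $T$, by biproperness. Thus $M'\oplus T\cong P\oplus X$, and Lemma~\ref{summands} shows that $M'$ is in $\gx$.
\end{proof}

We now pass from extensions to objects.

\begin{defn}\label{defN}
Let $\catw$ be the core of $\catx$. We write $\nx$ for the subcategory of cycles of those exact complexes in $\catw$ whose cycles all lie in $\xo$. Every short exact sequence with end terms in $\xo$ is biproper, so such a complex is totally $\catx$-acyclic. It is then totally $\catw$-acyclic too, and we have
$$\catw\subseteq\nx\subseteq\gx\cap\catg(\catw)\cap\xo.$$
\end{defn}

Here is the full form of Theorem~\ref{thmc}.

\begin{thm}\label{decomp}
Let $\catx$ be exact. Assume that every object of $\gx$ has an $\catx$-cover, or that every object of $\gx$ has an $\catx$-envelope.
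\begin{enumerate}[\quad\rm(a)]
\item There is an equality $\nx=\gx\cap\xo$.
\item An object $M$ is in $\gx$ if and only if $M\cong X\oplus N$ with $X$ in $\catx$ and $N$ in $\nx$.
\item In \textup{(b)} one can take $N$ to be reduced, and then $M$ determines $X$ and $N$ up to isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
By duality we may assume that covers exist. Let $\catw$ be the core of $\catx$, and set $\catc=\gx\cap\xo$.

Consider a biproper sequence $0\to K\to T\to M\to0$ with $T$ in $\catx$ and with $K$ and $M$ in $\gx$. By Definition~\ref{covers}, it is the direct sum of a sequence
\begin{equation}\label{minimal}
0\to K_0\to T_0\to M\to0
\end{equation}
in which $T_0\to M$ is a cover, and a sequence $0\to X\xra{=}X\to0\to0$. Here $X$ is a summand of $T$, so it is in $\catx$. The sequence~\eqref{minimal} is biproper, and $K_0$ is in $\gx$ by Lemma~\ref{summands}. Lemma~\ref{reduced} shows that $K_0$ is reduced, so it is in $\catc$ by Lemma~\ref{units}.

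By~\eqref{right}, every object of $\gx$ occurs as $K$ in a sequence of the kind just considered. We conclude:
\begin{itemize}
\item[$(\ast)$] Each object of $\gx$ is the direct sum of an object of $\catx$ and a reduced object of $\catc$.
\end{itemize}

(a) Let $M$ be in $\catc$. In~\eqref{minimal}, the object $K_0$ is in $\catc$. As $\xo$ is closed under extensions, $T_0$ is in $\catw$.

Next take the sequence~\eqref{right} for $M$, and use $(\ast)$ to write $L=X\oplus L_0$ with $X$ in $\catx$ and $L_0$ in $\catc$. The inclusion $X\to L$ lifts to $T'$, so the composite $T'\to L\to X$ is a split epimorphism. Its kernel $T_0'$ is therefore in $\catx$, and there is an exact sequence
$$0\to M\to T'_0\to L_0\to0.$$
As before, $T'_0$ is in $\catw$. Repeating both constructions and splicing shows that $M$ is in $\nx$. The other containment is in Definition~\ref{defN}.

(b) One implication follows from $(\ast)$ and (a). The other holds because $\gx$ is additive and contains $\catx$ and $\nx$.

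(c) Existence is in $(\ast)$. Let $\varphi\colon X\oplus N\to X'\oplus N'$ be an isomorphism, where $X,X'$ are in $\catx$ and $N,N'$ are reduced. Let $u\colon N\to N'$ and $v\colon N'\to N$ be components of $\varphi$ and $\varphi^{-1}$. Then $1-vu\in\fa(N)$ and $1-uv\in\fa(N')$, so $vu$ and $uv$ are automorphisms. Hence $u$ is an isomorphism. Row and column operations now make $\varphi$ diagonal, and so $X\cong X'$.
\end{proof}

\begin{cor}\label{stableeq}
In the setting of Theorem~\ref{decomp}, let $\catw$ be the core of $\catx$. The inclusion induces an equivalence of additive quotients $\nx/\catw\to\gx/\catx$. Also, $\gx=\catx$ if and only if $\nx=\catw$; this is the case when $\catw=0$.
\end{cor}

\begin{proof}
The functor is full, and it is essentially surjective by Theorem~\ref{decomp}(b). Each $N$ in $\nx$ occurs in a biproper sequence $0\to N\to W\to N'\to0$ with $W$ in $\catw$. A morphism out of $N$ that factors through $\catx$ therefore factors through $W$, so the functor is faithful. The second assertion follows from parts (a) and (b) of the theorem.
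\end{proof}

\begin{disc}
In a Krull--Schmidt category, an object with a precover has a cover; see~\cite{KS}. Objects of $\gx$ have precovers by~\eqref{left}. So Theorem~\ref{decomp} applies to every exact subcategory of finitely generated modules over an Artin algebra or over a henselian noetherian local ring.
\end{disc}

\section{Consequences for module categories}\label{sec5}

Let $R$ be a commutative ring. We first identify the core of the flat modules.

\begin{prop}\label{core}
The core of $\catf(R)$ consists of the projective cotorsion modules. If $R$ is noetherian with connected spectrum, then this core is
\begin{enumerate}[\quad\rm(a)]
\item zero, when $R$ is not a complete local ring;
\item $\catp^f(R)$, when $R$ is complete local of positive dimension.
\end{enumerate}
\end{prop}

\begin{proof}
Projective cotorsion modules clearly lie in the core. A module $P$ in the core is cotorsion and flat. The kernel $F$ of a surjection from a free module onto $P$ is flat, so $\ext^1_R(P,F)=0$ and $P$ is projective.

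Now let $R$ be noetherian and connected, and let $P\neq0$ be in the core. The trace ideal of $P$ is nonzero, idempotent, and finitely generated, so it equals $R$. Thus $R$ is a summand of some $P^n$, and $R$ is cotorsion. Write $R\cong\prod_\p T_\p$ as in Definition~\ref{flats}. Since $R$ is indecomposable, $R\cong T_\p$ for a single prime $\p$. The elements outside $\p$ act invertibly on $T_\p$, so $R$ is local with maximal ideal $\p$, and it is complete. This proves (a).

For (b), let $(R,\m)$ be complete local of positive dimension. Then $R$ is cotorsion, so $\catp^f(R)$ is contained in the core. A module $P$ in the core is free; write $P\cong\prod_\p T_\p$. For $\p\neq\m$, the module $T_\p$ is free and satisfies $\m T_\p=T_\p$, so it is zero. Hence $P$ is $\m$-adically complete. Suppose that a basis of $P$ contains distinct elements $u_1,u_2,\ldots$, and choose $0\neq x_n\in\m^n$ for each $n$. The limit of $\sum_n x_nu_n$ has infinitely many nonzero coordinates, which is impossible. So $P$ is finitely generated.
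\end{proof}

The next result is Theorem~\ref{thma} from the introduction.

\begin{thm}\label{flat}
Let $R$ be noetherian with connected spectrum.
\begin{enumerate}[\quad\rm(a)]
\item If $R$ is not a complete local ring, then $\catg(\catf(R))=\catf(R)$.
\item If $R$ is complete local of positive dimension, then
$$\catg(\catf(R))=\{F\oplus N\mid F\in\catf(R),\ N\in\catg(R)\}.$$
\item If $R$ is artinian, then $\catg(\catf(R))=\catg(\catp(R))$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{decomp} applies to $\catf(R)$ because flat covers exist. Part (a) follows from Proposition~\ref{core}(a) and Corollary~\ref{stableeq}. Part (c) holds because flat modules over an artinian ring are projective.

For (b) we need to show that $\catn(\catf(R))=\catg(R)$. Proposition~\ref{core}(b) and Definition~\ref{defN} give $\catn(\catf(R))\subseteq\catg(\catp^f(R))=\catg(R)$. For the reverse containment, it suffices to check that every totally reflexive module $N$ is in $\catf(R)^\circ$. Let $F$ be flat, and let $(-)^\vee$ denote Matlis duality. Since $R$ is complete, we have $N\cong N^{\vee\vee}$. Hence
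\begin{align*}
\ext^1_R(F,N)&\cong\tor_1^R(F,N^\vee)^\vee=0,\\
\ext^1_R(N,F)&\cong\ext^1_R(N,R)\otimes_RF=0.\qedhere
\end{align*}
\end{proof}

A commutative noetherian ring is a finite product of connected ones, so this determines $\catg(\catf(R))$ for all such rings. It also gives a test for completeness.

\begin{cor}\label{complete}
Let $R$ be a nonregular Gorenstein local ring of positive dimension. Then $R$ is complete if and only if $\catg(\catf(R))\neq\catf(R)$.
\end{cor}

\begin{proof}
High syzygies of the residue field are totally reflexive and not flat. Now apply Theorem~\ref{flat}.
\end{proof}

We turn to modules of finite complexity. Covers need not exist when the ring is not henselian, but the decomposition survives up to summands. The last step of the proof is the familiar device of taking the cone of an idempotent, as in~\cite{Thomason}.

\begin{thm}\label{thick}
Let $R$ be noetherian and let $\catx$ be a thick subcategory of $\catg(R)$; for example, $\catx=\catg'(R)$ with $R$ local. Then $\gx$ consists of the direct summands of the modules $X\oplus N$ with $X$ in $\catx$ and $N$ in $\catg(R)\cap\xo$.
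\end{thm}

\begin{proof}
By~\eqref{stable}, a totally reflexive module $N$ is in $\xo$ if and only if $\sHom_R(X,N)=0=\sHom_R(N,X)$ for all $X$ in $\catx$. So $\catg(R)\cap\xo$ is closed under $\Omega^{\pm1}$. A complete resolution of one of its objects by modules in $\catp^f(R)$ thus has all of its cycles in $\xo$, and is totally $\catx$-acyclic. With Lemma~\ref{summands}, this shows that the modules in the statement are in $\gx$.

Conversely, let $M$ be in $\gx$. The subcategory $\catx$ is closed under extensions, and $\catp^f(R)$ is both an injective cogenerator and a projective generator for it. Hence $M$ is totally reflexive by \cite[(4.9)]{SSW}.

We now work in the stable category. Let $I$ be the image of $\fa(M)$ in $\sHom_R(M,M)$. By Lemma~\ref{units} and~\eqref{stable}, for each $f\colon X\to M$ with $X$ in $\catx$ there exists $\gamma_f\in I$ with $\gamma_ff=f$. The $R$-module $I$ is generated by finitely many composites $M\to X_j\xra{b_j}M$ with $X_j$ in $\catx$. Taking for $f$ the morphism $(b_j)\colon\bigoplus_jX_j\to M$, we obtain $\gamma\in I$ such that $\gamma\delta=\delta$ for all $\delta\in I$. It follows that
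$$\gamma f=\gamma\gamma_ff=\gamma_ff=f\qquad\text{for all }f\colon X\to M\text{ with }X\in\catx.$$
In the same way, there exists $\gamma'\in I$ such that $\delta\gamma'=\delta$ for all $\delta\in I$, and $g\gamma'=g$ for all $g\colon M\to X$ with $X$ in $\catx$. Then $\gamma=\gamma\gamma'=\gamma'$, and $\gamma$ is idempotent.

Form a triangle $N\to M\xra{\gamma}M\to\Omega^{-1}N$. The morphism $\gamma$ acts as the identity on $\sHom_R(X,M)$ and on $\sHom_R(M,X)$ for all $X$ in $\catx$, and $\catx$ is closed under $\Omega^{\pm1}$. The long exact sequences therefore show that $N$ is in $\xo$. Since $\gamma(1-\gamma)=0$, the morphism $1-\gamma$ factors through $N$. Also, $\gamma$ factors through some $X$ in $\catx$. So the identity of $M$ factors stably through $X\oplus N$, and $M$ is a summand of $(X\oplus R^n)\oplus N$ for some $n$.
\end{proof}

For the flat cotorsion modules the answer is known: over a noetherian ring, their Gorenstein category consists of the modules that are Gorenstein flat and cotorsion~\cite{CET}. The two examples below deal with the rest of \cite[Question~5.8]{SSW}. The first records that the closure properties in Theorem~\ref{thmb} fail without hypotheses.

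\begin{ex}\label{easy}
If $\catx$ is closed under subobjects or under quotients, then $\gx=\catx$. For the semisimple modules over $k[x]/(x^2)$, where $k$ is a field, this subcategory is not closed under extensions. For the free abelian groups it is not closed under cokernels of monomorphisms. For the divisible abelian groups it is not closed under kernels of epimorphisms.
\end{ex}

The second example shows that $\catw\subseteq\catx$ does not imply $\catg(\catw)\subseteq\gx$, even when $\catx$ is exact and $\catw$ is an injective cogenerator and a projective generator for it. It also shows that the containment $\catg(\catg'(R))\subseteq\catg(R)$ from \cite[(5.12)]{SSW} can be strict.

\begin{ex}\label{between}
Let $k$ be a field, and set
$$S=k[x,y,z]/(xy,xz,yz,x^2-y^2,x^2-z^2),\qquad R=S[t]/(t^2),\qquad H=R/\n R,$$
where $\n$ is the maximal ideal of $S$. The three rings are artinian and Gorenstein, so all finitely generated $R$-modules are totally reflexive. We claim that
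$$\catg'(R)\subsetneq\catg(\catg'(R))\subsetneq\catg(R)=\catg(\catp^f(R)).$$

We first show that a nonfree finitely generated $S$-module has infinite complexity. Let $b_i>0$ be its Betti numbers and $Z_i$ its syzygies. The ring $S$ has length $5$, and $\n^2$ has length $1$. For $i\geq1$ we have $\n Z_i\subseteq\n^2S^{b_{i-1}}$, so $\len(Z_i)\leq b_i+b_{i-1}$. As $\len(Z_i)+\len(Z_{i+1})=5b_i$, it follows that $b_{i+1}\geq3b_i-b_{i-1}$. We must have $b_i\geq b_{i-1}$ for some $i\geq1$, and from that point on each Betti number is at least twice the previous one.

A free resolution over $R$ is also one over $S$, with the ranks doubled. So every $X$ in $\catg'(R)$ is free, and hence injective, over $S$. Its $k$-dual $X^\vee$ is then free over $S$ as well. Since $H\cong R\otimes_Sk$ and $H^\vee\cong H$, we obtain
$$\ext^1_R(H,X)\cong\ext^1_S(k,X)=0,\qquad\ext^1_R(X,H)\cong\ext^1_R(H,X^\vee)=0.$$
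By Theorem~\ref{thick}, the module $H$ is in $\catg(\catg'(R))$. It is not in $\catg'(R)$, because it is not free over $S$.

If $k$ were in $\catg(\catg'(R))$, then by Theorem~\ref{thick} and the Krull--Schmidt property it would be in $\catg'(R)$ or in $\catg'(R)^\circ$. The first is impossible because $k$ is not free over $S$. The second is impossible because $R/tR$ has constant Betti numbers and $\ext^1_R(R/tR,k)\neq0$.
\end{ex}

Theorem~\ref{thmb} needs no covers, and Theorem~\ref{thick} dispenses with them in one situation. We do not know how far this extends.

\begin{question}
Let $\catx$ be an arbitrary exact subcategory of $\cata$. Is every object of $\gx$ a direct summand of some $X\oplus N$ with $X$ in $\catx$ and $N$ in $\nx$?
\end{question}

\end{document}
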